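\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathtools}

\newcommand{\bK}{{\mathbb K}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\ve}{{\mathbf e}}
\newcommand{\vf}{{\mathbf f}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\hr}{{\widetilde\alpha}}
\newcommand{\Gn}{G_{(n)}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Di}{Dist}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

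\begin{document}
\title[Integration of Modules]{Integration of Modules: The Optimal Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply-connected semisimple group in characteristic $p$.
We prove that a module over its $n$-th Frobenius kernel extends to $G$
whenever it is annihilated by the divided powers
$\ve_\alpha^{(p^n-p^{n-1})}$ of the long root vectors,
and that this exponent is optimal for all $G$, $p$ and $n$.
The Higher Frobenius Conjecture of Rumynin and Westaway follows.
For simple $G$ we also find all elements $x\in\Lie(G)$ for which
the single relation $x^{p-1}=0$ forces a module to integrate.
\end{abstract}

\maketitle

A finite-dimensional module over a complex semisimple Lie algebra $\fg$
always integrates to the simply-connected group $G$:
the root subgroups act by the exponentials of the root vectors $\ve_\alpha$.
Much less is true in characteristic $p$.
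The simple restricted modules integrate by a theorem of Curtis \cite{Cur},
while the baby Verma module of highest weight zero does not.
For the projective indecomposable restricted modules the question is
the Humphreys-Verma Conjecture, which remains open \cite{BNPS}.

Rumynin and Westaway \cite{RW} introduced a criterion that involves only
the sizes of Jordan blocks. They call a restricted representation $(V,\theta)$
\emph{over-restricted} if $\theta(x)^{\lfloor (p+1)/2\rfloor}=0$
whenever $x^{[p]}=0$. Their main theorem concerns the group generated by the
truncated exponentials of such operators. From it they deduce that a faithful
over-restricted representation integrates to $G$, provided that $\fg$ has no centre
and, if $p=3$, no component of type $G_2$ \cite[Theorem 4, Corollary 7]{RW}.
The analogue for the Frobenius kernel $\Gn$, with the exponent
$\lfloor (p^n+1)/2\rfloor$, is their Higher Frobenius Conjecture.

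These exponents are the largest for which the two sides of
$e^{ad(x)}(y)=e^{x}ye^{-x}$ agree term by term.
We show that the true threshold for integration is
$$
p^n-p^{n-1},
$$
which is about twice as large when $p$ is large.
Only the long root vectors have to be tested, and
no assumption on $p$, on the centre or on faithfulness is needed.

The case $G=\SL_2$, $n=1$ is due to Jacobson, who proved that
$U(\mathfrak{sl}_2)/\langle \ve^{p-1},\vf^{p-1}\rangle$ is semisimple
\cite[Theorem 2]{Jac} (see also \cite{GP}).
In general the corresponding quotient is not semisimple: it turns out to be
one of Donkin's generalised Schur algebras \cite{Don}.
Presentations of these algebras as quotients of the whole distribution algebra
of $G$, with relations coming from the torus, are known (see \cite{Mar} and the
references there). Our presentation uses a Frobenius kernel and nilpotency
relations only.
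The last step of our proof is a standard use of the five-term exact sequence;
cohomological obstructions to integration are studied in \cite{RW1}.
The new ingredient is a canonical decomposition of graded modules,
which shows that $G$ fixes the relevant extension classes.

The paper is arranged as follows.
In Section~\ref{s1} we introduce \emph{subcritical} representations and prove
our main result, Theorem~\ref{main}.

Section~\ref{s2} is about modules over the Lie algebra of a simple group,
not assumed to be restricted. Theorem~\ref{single} lists the elements $x$ such that
$\theta(x)^{p-1}=0$ guarantees integration. If $p>3$, these are all the
non-central elements, except the long root elements in type $C$.

In Section~\ref{s3} we prove the Higher Frobenius Conjecture
(Theorem~\ref{HFC}) and identify the over-restricted enveloping algebra.
Section~\ref{s4} contains a reduction of the Humphreys-Verma Conjecture
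to a Frobenius kernel of explicitly bounded height.

The examples of Section~\ref{s5} explain why we work with semisimple groups.
For arbitrary restricted Lie algebras the exponent $(p+1)/2$ cannot be raised
even by one. Moreover, part (2) of \cite[Theorem 4]{RW} fails in that generality.
None of our proofs depends on that theorem.
We sum up in Section~\ref{s6}.

\section{Subcritical Representations}\label{s1}

Let $\bK$ be an algebraically closed field of characteristic $p>0$.
Unless stated otherwise, $G$ is a simply-connected semisimple group over $\bK$,
$\fg=\Lie(G)$, modules are finite-dimensional and $G$-modules are rational.
Fix a maximal torus $T$ with weight lattice $X$, root system $\Phi$
and dominant weights $X^+$.
A root is \emph{long} if its irreducible component contains no longer root;
$\Phi_\ell$ is the set of long roots.
If $G$ is simple, $\hr$ is its highest root.
We count $A_1$ and $B_2$ as systems of type $C$.
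For $\beta\in\Phi$ the root element $x_\beta(t)$ acts on $G$-modules as
$\sum_m t^m\ve_\beta^{(m)}$, and the elements $x_{\pm\beta}(t)$ generate
a subgroup $G_\beta\cong\SL_2$.

Fix $n\geq 1$ and put
$$
q=p^n,\qquad N=q-q/p,\qquad D=\Di(\Gn).
$$
We use the following standard facts from \cite[I.8, II.3, II.9]{Jan}.
\begin{itemize}
\item $\Gn$-modules are the same as $D$-modules. Since $G$ is simply-connected,
$D$ is generated by the $\ve_\beta^{(p^s)}$ with $\beta\in\Phi$ and $0\le s<n$.
\item A $T\Gn$-module is an $X$-graded $D$-module such that $\ve_\beta^{(m)}$
has degree $m\beta$ and $\Di(T_{(n)})$ acts in degree $\mu$ by the character $\mu$.
\item The simple $\Gn$-modules are the restrictions of the simple $G$-modules
$L(\lambda)$ with $q$-restricted $\lambda$. The simple $T\Gn$-modules are their
shifts $L(\lambda)\otimes q\nu$, $\nu\in X$.
\end{itemize}
Suppose that a vector $v$ of weight $\mu$ is killed by all $\ve_\beta^{(s)}$
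with $s>0$. Then
\begin{equation}\label{eq_sl2}
\ve_\beta^{(s)}\ve_{-\beta}^{(i+s)}v=
\binom{\langle\mu,\beta^\vee\rangle-i}{s}\ve_{-\beta}^{(i)}v .
\end{equation}
This holds in $G$-modules and, for $i+s<q$, in $T\Gn$-modules.
For a non-zero $G$-module $M$ let $m_\beta(M)$ be the maximum of
$\langle\mu,\beta^\vee\rangle$ over the weights $\mu$ of $M$. These integers are
symmetric about $0$, so \eqref{eq_sl2} with $i=0$ gives
\begin{equation}\label{eq_detect}
\ve_{\pm\beta}^{(m)}M\neq0 \ \text{ for } m=m_\beta(M),\qquad
\ve_{\pm\beta}^{(m)}M=0 \ \text{ for } m>m_\beta(M).
\end{equation}

Let $I$ be the two-sided ideal of $D$ generated by the $\ve_\alpha^{(N)}$
with $\alpha\in\Phi_\ell$. We call a $\Gn$-module $V$ \emph{$n$-subcritical}
if $IV=0$. By Lucas' theorem, $\ve_\alpha^{(N)}$ is a non-zero multiple of
$(\ve_\alpha^{(q/p)})^{p-1}$, and
$\ve_\alpha^{(m)}=\ve_\alpha^{(N)}\ve_\alpha^{(m-N)}\in I$ for $N\le m<q$.
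For $n=1$ the condition reads $\ve_\alpha^{p-1}V=0$ for all long $\alpha$.

The group $G$ acts on $D$ by conjugation. We write $\Ad$ for this action
and $ad$ for the resulting action of $\Di(G)$.
Every two-sided ideal of $D$ is stable under $ad(D)$.

\begin{prop}\label{stable}
The ideal $I$ is $G$-stable. If $G$ is simple and not of type $C$, then
$I$ is generated by $\ve_\alpha^{(N)}$ for any one long root $\alpha$.
\end{prop}
\begin{proof}
Distinct simple factors commute, so we may assume that $G$ is simple.
The normaliser $N_G(T)$ permutes the generators of $I$ transitively, up to scalars.
In particular, it preserves $I$.
Let $\vv=\ve_\hr^{(N)}$ and $Y=ad(D)\vv$.
The line $\bK\vv$ is stable under the positive Borel subgroup $B$.
Take a positive root $\beta$ and put $c=\langle\hr,\beta^\vee\rangle$.
The $G_\beta$-module generated by $\vv$ has highest weight $cN$ and is spanned by
the weight vectors $\vv_i=ad(\ve_{-\beta}^{(i)})\vv$, $0\le i\le cN$. We have
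$$
\Ad(x_{-\beta}(t))\vv=\sum_{i=0}^{cN}t^i\vv_i,
\qquad \vv_i\in Y \ \text{ for } i<q .
$$

Suppose that $G$ is not of type $C$. Then $c\le1$ for all simple $\beta$,
so that $\Ad(x_{-\beta}(t))\vv\in Y$.
Since $\Ad(g)Y=ad(D)(\Ad(g)\vv)$, the space $Y$ is stable under $B$ and under
$x_{-\beta}(t)$ for all simple $\beta$. Hence it is $G$-stable.
It contains all the generators of $I$ and lies in the ideal generated by $\vv$.
Both claims follow.

In type $C$ we have $c\le2$ for all positive $\beta$.
If $i\geq q$, then $cN-i<q$, and a representative of the reflection $s_\beta$
in $G_\beta$ takes $\vv_i$ to a multiple of $\vv_{cN-i}\in I$.
Thus all $\vv_i$ lie in $I$, and $\Ad(x_\gamma(t))\vv\in I$ for all $\gamma\in\Phi$.
Conjugating by $N_G(T)$, we get the same for every generator of $I$.
\end{proof}

Now let $H=\SL_2$, with diagonal torus $S$ and root vectors $\ve,\vf$.
We identify the weights of $S$ with integers.
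The simple $SH_{(n)}$-modules are $L(a)\otimes jq$ with $0\le a<q$ and $j\in\bZ$.
We call $j$ the \emph{shift} of this module. Its weights are symmetric
about $jq$, the extreme ones being $jq\pm a$.

\begin{prop}\label{rank_one}
Let $M$ be an $SH_{(n)}$-module killed by $\ve^{(N)}$ and $\vf^{(N)}$.
Then $M=\bigoplus_{j\in\bZ}M^j$, where $M^j$ is a submodule
with all composition factors of the form $L(a)\otimes jq$, $0\le a<N$.
\end{prop}
\begin{proof}
The bound $a<N$ follows from \eqref{eq_detect}.
The modules killed by $\ve^{(N)}$ and $\vf^{(N)}$ form an abelian category.
By the usual induction on length, it suffices to split every sequence
$$
0\rightarrow L(a')\otimes j'q\rightarrow M\rightarrow L(a)\otimes jq\rightarrow0,
\qquad j'\neq j,
$$
in this category. Interchanging $\ve$ with $\vf$ and negating the weights
if necessary, we may assume that $j'<j$.

Then $jq+a$ is the largest weight of $M$. Let $v$ be a vector of this weight.
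It maps to a generator of the quotient, and it generates the submodule $M'$ spanned by
the $\vf^{(i)}v$. Let $i$ be maximal with $\vf^{(i)}v\neq0$, so that $i<N$.
We claim that $i\le a$. Otherwise, let $s$ be the largest power of $p$
dividing $i-a$. As $0<i-a<q$, we have $s\le q/p$, hence
$$
i+s<N+q/p=q .
$$
By \eqref{eq_sl2}, $\ve^{(s)}\vf^{(i+s)}v=\binom{jq+a-i}{s}\vf^{(i)}v$.
The binomial coefficient is non-zero modulo $p$ by Lucas' theorem, because
$s$ is the exact power of $p$ dividing $jq+a-i$.
This contradicts the maximality of $i$.

Thus all weights of $M'$ are at least $jq-a>j'q$.
Consequently, $M'$ does not contain the simple submodule $L(a')\otimes j'q$,
and is a complement to it.
\end{proof}

Let $M$ be an $n$-subcritical $T\Gn$-module and $\alpha$ a long root.
Proposition~\ref{rank_one} applies to $H=G_\alpha$ and the image $S$ of $\alpha^\vee$.
It gives a decomposition $M=\bigoplus_j M^{j}_\alpha$, such that
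all weights $w$ of $S$ on $M^j_\alpha$ satisfy $|w-jq|<N$.
The next step uses the gap $q-N=q/p$ for a second time.

\begin{prop}\label{summands}
Each $M^j_\alpha$ is a $D$-submodule of $M$.
\end{prop}
\begin{proof}
We must show that $M^j_\alpha$ is stable under $\ve_\beta^{(m)}$
for $\beta\neq\pm\alpha$ and $m\le q/p$.
Since $\alpha$ is long, $|\langle\beta,\alpha^\vee\rangle|\le1$.
Choose the sign so that $\langle\beta,\pm\alpha^\vee\rangle\geq0$.
No combination of $\pm\alpha$ and $\beta$ with positive integer coefficients
is a root, since it is either too long or spread over two components.
Hence $x_{\pm\alpha}(t)$ fixes $\ve_\beta^{(m)}$.
It follows that all weights of the $H$-submodule $Y\subseteq D$ generated by
$\ve_\beta^{(m)}$ lie in $[-m,m]$.

The action map $Y\otimes M^j_\alpha\rightarrow M$ is a homomorphism of
$SH_{(n)}$-modules. Every weight $w$ of its source satisfies
$$
|w-jq|\le (N-1)+q/p<q .
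$$
On the other hand, a simple module of shift $j'\neq j$ has a weight at distance
at least $q$ from $jq$. So the image has zero projection to $M^{j'}_\alpha$.
\end{proof}

For $d\geq1$ let $\cC_d$ be the category of $G$-modules whose weights $\mu$
satisfy $|\langle\mu,\alpha^\vee\rangle|<d$ for all $\alpha\in\Phi_\ell$.
It is closed under extensions. Its objects are precisely the $G$-modules
with composition factors $L(\lambda)$, where $\lambda$ belongs to
$$
\pi_d\coloneqq\{\lambda\in X^+\mid \langle\lambda,\alpha^\vee\rangle<d
\ \text{ for all }\alpha\in\Phi_\ell\}.
$$
A module $M\in\cC_N$ is $n$-subcritical by \eqref{eq_detect}.
Its weights are too small to allow a non-zero shift, so $M=M^0_\alpha$
for all long $\alpha$.

\begin{prop}\label{trivial}
The following statements hold for $V_1,V_2\in\cC_N$:
\begin{enumerate}
\item $G$ acts trivially on $\Hom_{\Gn}(V_2,V_1)$.
\item $G$ fixes the class in $\Ext^1_{\Gn}(V_2,V_1)$ of every
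$n$-subcritical extension.
\end{enumerate}
\end{prop}
\begin{proof}
The group $\Gn$ acts trivially on both spaces, so their weights lie in $qX$.
If $\nu\neq0$, there is a long root $\alpha$ with
$j\coloneqq\langle\nu,\alpha^\vee\rangle\neq0$. For this root all
composition factors of $V_2\otimes q\nu$ over $SH_{(n)}$ have shift $j$,
while those of $V_1$ have shift $0$.

(1) A vector of weight $q\nu$ is a $T\Gn$-homomorphism $V_2\otimes q\nu\rightarrow V_1$.
For $\nu\neq0$ it vanishes, by comparison of the shifts.
A $G$-module whose only weight is zero is trivial.

(2) The space $\Ext^1_{\Gn}(V_2,V_1)$ is the quotient of the space of derivations
$\delta:D\rightarrow\Hom_\bK(V_2,V_1)$ by the inner ones.
The extension attached to $\delta$ is $V_\delta=V_1\oplus V_2$ with
$x(v_1,v_2)=(xv_1+\delta(x)v_2,\,xv_2)$, and $G$ acts by
$$
(g\delta)(x)=g\circ\delta(\Ad(g^{-1})x)\circ g^{-1}.
$$
The module $V_\delta$ is $n$-subcritical if and only if $\delta(I)=0$.
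By Proposition~\ref{stable}, such derivations form a $G$-module.
Its image $E\subseteq \Ext^1_{\Gn}(V_2,V_1)$ is the set of classes
of $n$-subcritical extensions. We need to show that $E$ has no non-zero weight.

A class of weight $q\nu$ in $E$ comes from a derivation $\delta$ of weight $q\nu$
with $\delta(I)=0$. If we grade $V_\delta$ as $V_1\oplus(V_2\otimes q\nu)$,
it becomes a graded $D$-module. The semisimple algebra $\Di(T_{(n)})$ acts in
degree $\mu$ by the character $\mu$, since it does so on the submodule
and on the quotient. Thus $V_\delta$ is an $n$-subcritical $T\Gn$-module.
If $\nu\neq0$, then $(V_\delta)^0_\alpha=V_1$, and by Proposition~\ref{summands}
$(V_\delta)^j_\alpha$ is a $D$-stable complement to it. So the class is zero.
\end{proof}

Let $\pi\subset X^+$ be a finite set that is saturated, i.e., closed downwards
in $X^+$ under the dominance order.
The \emph{generalised Schur algebra} $S(\pi)$ is the quotient of $\Di(G)$
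by the common annihilator of the $G$-modules with composition factors
$L(\lambda)$, $\lambda\in\pi$. Its modules are exactly these $G$-modules.
It is quasi-hereditary of dimension $\sum_{\lambda\in\pi}(\dim V(\lambda))^2$,
where $V(\lambda)$ is the Weyl module \cite{Don}, \cite[II.A]{Jan}.
The set $\pi_d$ is finite and saturated, because it is cut out of $X^+$
by the coroots of the highest roots of the components.
We can now prove the main result.

\begin{theorem}\label{main}
The following statements hold for every simply-connected semisimple group $G$,
every prime $p$ and every $n\geq1$, with $N=p^n-p^{n-1}$:
\begin{enumerate}
\item If $(V,\theta)$ is a representation of $\Gn$ such that
$\theta(\ve_\alpha^{(N)})=0$ for all long roots $\alpha$, then it extends to
a unique representation $(V,\Theta)$ of $G$ that lies in $\cC_N$.
\item Restriction is an isomorphism from $\cC_N$ to the category of
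$n$-subcritical modules.
\item For $1\le d\le N$ the inclusion $\Di(\Gn)\subset\Di(G)$ induces
an isomorphism of algebras
$$
\Di(\Gn)\big/\big\langle \ve_\alpha^{(m)}\mid \alpha\in\Phi_\ell,\ d\le m<p^n\big\rangle
\;\cong\; S(\pi_d).
$$
\item If $G$ is simple and not of type $C$, it is enough in {\rm (1)}
to test a single long root.
\item The exponent is optimal: if $G\neq1$, some $\Gn$-module that does not extend
to $G$ is killed by $\ve_\beta^{(m)}$ for all $\beta\in\Phi$ and all $N<m<p^n$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We use induction on the length of $V$.
If $V$ is simple, it is the restriction of some $L(\lambda)$.
Let $\alpha$ be a long root. By Proposition~\ref{summands},
$L(\lambda)=L(\lambda)^j_\alpha$ for a single $j$.
The integers $\langle\mu,\alpha^\vee\rangle$, for the weights $\mu$ of $L(\lambda)$,
are symmetric both about $jq$ and about $0$. Hence $j=0$, and they lie in $(-N,N)$.
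So $L(\lambda)\in\cC_N$.

Otherwise there is an exact sequence
$0\rightarrow V_1\rightarrow V\rightarrow V_2\rightarrow0$ with $V_1,V_2\neq0$.
By induction, $V_1$ and $V_2$ extend to objects of $\cC_N$.
The Lyndon-Hochschild-Serre spectral sequence \cite[I.6.6]{Jan} gives an exact sequence
$$
\Ext^1_G(V_2,V_1)\rightarrow\Ext^1_{\Gn}(V_2,V_1)^G\rightarrow
H^2\big(G/\Gn,\Hom_{\Gn}(V_2,V_1)\big).
$$
By Proposition~\ref{trivial}(2), the class of $V$ lies in the middle term.
The last term is zero: the coefficients are trivial by Proposition~\ref{trivial}(1),
$G/\Gn\cong G$, and $H^2(G,\bK)=0$ \cite[II.4.11]{Jan}.
Thus $V$ is isomorphic to the restriction of an extension of $G$-modules,
which lies in $\cC_N$. Uniqueness follows by applying Proposition~\ref{trivial}(1)
to the identity map of $V$.

(2) Restriction is bijective on objects by (1), and fully faithful by
Proposition~\ref{trivial}(1).

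(3) The ideal in question, say $I_d$, contains $I$.
By \eqref{eq_detect} and $N<q$, a module $M\in\cC_N$ is killed by $I_d$
if and only if $M\in\cC_d$. So we have a homomorphism $D/I_d\rightarrow S(\pi_d)$,
and by (2) restriction along it is an isomorphism of module categories.
A finite-dimensional algebra is the endomorphism algebra of the forgetful functor
on its modules. Hence the homomorphism is bijective.

(4) This follows from Proposition~\ref{stable}.

(5) Let $Z=U_0(\fg)\otimes_{U_0(\fb)}\bK$ be the baby Verma module of highest weight zero,
where $U_0$ denotes the restricted enveloping algebra and $\fb=\ft\oplus\fn_+$.
Let $V$ be its pull-back along the Frobenius epimorphism $\Gn\rightarrow G_{(1)}$.
The element $\ve_\beta^{(m)}$ kills $V$ unless $q/p$ divides $m$.
In particular, it kills $V$ for $N<m<q$.
If $V$ extended to $G$, then $Z$ would be isomorphic to all its twists by elements of $G$,
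so that $\dim Z^{\fn_+}=\dim Z^{\fn_-}$.
But $Z$ is free of rank one over $U_0(\fn_-)$, whence $\dim Z^{\fn_-}=1$,
while $Z^{\fn_+}$ contains both $1\otimes1$ and $\ve_{-\beta}\otimes1$ for a simple root $\beta$.
\end{proof}

Part (3) shows that part (1) also holds for infinite-dimensional modules.
Since $\lfloor(p+1)/2\rfloor\le p-1$, the case $n=1$ contains
\cite[Corollary 7]{RW}:

\begin{cor}\label{lie}
A restricted $\fg$-module integrates to $G$ provided that no long root vector
$\ve_\alpha$ has a Jordan block of size $p$ on it.
In particular, every over-restricted $\fg$-module integrates.
\end{cor}

\section{A Single Nilpotent Operator}\label{s2}

In this section $G$ is simple and $\fg$-modules need not be restricted.
A \emph{long root element} is a $G$-conjugate of $\ve_\hr$.

The long root elements span $\fg$. Indeed, their span is an ideal.
It contains each short root vector, which has the form $\pm[\ve_\gamma,\ve_\alpha]$
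with $\alpha$ long, and then it contains the elements $[\ve_\beta,\ve_{-\beta}]$,
which span $\ft=\Lie(T)$.
Hence $\fg$ has a unique maximal $G$-submodule $\fr$. It consists of the elements
all of whose conjugates have zero coefficient at $\ve_{-\hr}$.
For $p>3$ it is the centre of $\fg$.

\begin{theorem}\label{single}
The following statements about an element $x\in\fg$ are equivalent:
\begin{enumerate}
\item Every representation $(V,\theta)$ of $\fg$ with $\theta(x)^{p-1}=0$ integrates to $G$.
\item $x\notin\fr$ and, if $G$ is of type $C$, then $p$ is odd and $x$ is not
a long root element.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (2) and put $\cZ=\{y\in\fg\mid\theta(y)^{p-1}=0\}$.
It suffices to show that $\cZ$ contains all long root elements.
Indeed, the $p$-semilinear map $y\mapsto\theta(y)^p-\theta(y^{[p]})$ then
vanishes on a spanning set, so $V$ is restricted and Corollary~\ref{lie} applies.

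Let $y(t)\in\fg[t]$ satisfy $y(0)\in\cZ$ and $y'(t)=[u,y(t)]$ for some $u\in\fg$.
The polynomial $P(t)=\theta(y(t))^{p-1}$ satisfies $P(0)=0$ and $P'(t)=[\theta(u),P(t)]$.
By induction on the degree of a coefficient,
\begin{equation}\label{eq_ode}
t^p\ \text{ divides }\ \theta(y(t))^{p-1}.
\end{equation}
Taking $y(t)=y+t[u,y]$ and looking at the coefficient of $t^{p-1}$, we get
\begin{equation}\label{eq_bracket}
y\in\cZ,\ \ [u,[u,y]]=0\quad\Longrightarrow\quad [u,y]\in\cZ .
\end{equation}

Suppose first that $G$ is not of type $C$. There is a simple root $\alpha$ with
$\langle\hr,\alpha^\vee\rangle=1$. Both $\alpha$ and $\gamma=\hr-\alpha$ are long roots.
The span of $\ve_{-\hr}$ and $\ve_{-\gamma}$ is a natural $G_\alpha$-module,
complemented by $\ft$ and the other root spaces.
By twisting $V$ we may replace $x$ with any conjugate.
Since $x\notin\fr$, we can make its coefficient at $\ve_{-\hr}$ non-zero.
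Using $G_\alpha$, we can then make its coefficients at $\ve_{-\hr}$ and $\ve_{-\gamma}$
equal to $0$ and $1$.

The coroot $\hr^\vee$ defines a grading $\fg=\bigoplus_{i=-2}^2\fg(i)$ with
$\fg(\pm2)=\bK\ve_{\pm\hr}$, and $x$ has no component in $\fg(-2)$.
So $y=[\ve_\hr,x]$ lies in $\fg(1)\oplus\fg(2)$ and commutes with $\ve_\hr$.
By \eqref{eq_bracket}, $y\in\cZ$. The coefficient of $y$ at $\ve_\alpha$ is $\pm1$
and $\ve_\gamma\in\fg(1)$. Hence $[\ve_\gamma,y]=\pm\ve_\hr$, and
\eqref{eq_bracket} gives $\ve_\hr\in\cZ$.
Finally, the argument of Proposition~\ref{stable} applies equally to
$\vv=\ve_\hr^{p-1}$ in the universal enveloping algebra $U(\fg)$:
the space $ad(U(\fg))\vv$ is $G$-stable. It annihilates $V$,
so all long root elements lie in $\cZ$.

Now let $\fg=\mathfrak{sp}(E)$ with $p$ odd. We identify $\fg$ with $S^2E$, letting
$v\cdot w$ act on $E$ as $z\mapsto(v,z)w+(w,z)v$, where $(\ ,\ )$ is the symplectic form.
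The long root elements are the squares $v^2\neq0$, i.e., the elements of rank one.
For linearly independent $v,w\in E$ there exists $u_{v,w}\in\fg$ that takes $v$ to $w$
and kills $w$. If $(w,v)\neq0$, it is a multiple of $w^2$. Otherwise it is $w\cdot z$,
where $(z,v)=1$ and $(z,w)=0$.

The set $E_0=\{v\in E\mid v^2\in\cZ\}$ is a subspace.
Indeed, let $v,w\in E_0$ be independent, and consider the polynomial
$\theta((v+tw)^2)^{p-1}$ of degree at most $2p-2$.
By \eqref{eq_ode} with $u=u_{v,w}$, its coefficients vanish in degrees up to $p-1$.
By symmetry between $v$ and $w$, they also vanish in degrees from $p-1$ on.

The quadratic form $(v,x(v))$ has radical $\ker x$ and rank at least $2$.
Hence $E$ is spanned by the vectors $v$ such that $w=x(v)\neq0$ and $(v,w)=0$.
For such $v$ we have $[v^2,x]=-2\,v\cdot w$ and $[v^2,v\cdot w]=0$,
so $v\cdot w\in\cZ$ by \eqref{eq_bracket}.
If $w\in\bK v$, this says that $v\in E_0$.
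If not, \eqref{eq_bracket} with $u=u_{w,v}$ gives the same conclusion.
Thus $E_0=E$, and (1) is proved.

Conversely, suppose that (2) fails. There are three cases.

If $x\in\fr$, consider the $\fg$-module $U(\fg/\fr)$. It is infinite-dimensional and
finitely generated over the $p$-centre of $U(\fg)$. So it has a non-zero
finite-dimensional quotient with a non-zero $p$-character.
This quotient is killed by $x$ and does not integrate.

If $G$ is of type $C_l$ and $p=2$, no long root vector occurs in a bracket,
so $[\fg,\fg]$ has codimension at least $2l$.
Hence $x$ kills a non-trivial one-dimensional module, which cannot integrate.

Let $G$ be of type $C_l$, $p$ odd and $x$ a long root element.
Take for $E$ the span of the operators $z_i$ and $\partial_i=\partial/\partial z_i$ on
$$
V=\bK[z_1,\ldots,z_l]/(z_1^{2p},z_2^p,\ldots,z_l^p).
$$
Then $\fg=S^2E$ acts on $V$ by symmetrised products, and after a twist we may assume
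that $x=\partial_1^2$. We have $\partial_1^{2p-2}=0$, while $z_1^{2p-2}\neq0$.
As $\partial_1^2$ and $z_1^2$ are $G$-conjugate, $V$ does not integrate.
\end{proof}

\section{Higher Frobenius Conjecture}\label{s3}

We recall the setting of \cite[Section 3]{RW}.
Let $G$ be a connected semisimple group, not necessarily simply-connected,
with simply-connected cover $G_{sc}$. Put $d_0=\lfloor(q+1)/2\rfloor$.
A representation $(V,\theta)$ of $\Gn$ is \emph{$n$-over-restricted} if
$\theta(\ve_\beta^{(m)})=0$ for all $\beta\in\Phi$ and $d_0\le m<q$.
For any $\Gn$-module $V$ the group $G_{(n),V}\le\GL(V)$ is generated by the operators
$$
Y^V_\beta(t)=\sum_{m=0}^{q-1}t^m\theta(\ve_\beta^{(m)}),\qquad\beta\in\Phi,\ t\in\bK .
$$
If $V$ is $n$-over-restricted and faithful on $\fg$, there is a homomorphism of abstract groups
$\phi:G_{(n),V}\rightarrow G_{(n),\fg}$ with $\phi(Y^V_\beta(t))=Y^\fg_\beta(t)$
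\cite[Proposition 11]{RW}.
The Higher Frobenius Conjecture asserts that $\phi$ is a homomorphism of algebraic groups.
It also asserts that, if the adjoint representation is $n$-over-restricted too,
then $\phi$ is a central extension and $V$ extends to $G_{sc}$.
The assumption on the adjoint representation turns out to be unnecessary.

\begin{theorem}\label{HFC}
The Higher Frobenius Conjecture is true. More precisely, the following statements hold
for an $n$-over-restricted representation $(V,\theta)$ of $\Gn$:
\begin{enumerate}
\item It extends to a rational representation $(V,\Theta)$ of $G_{sc}$ with
$m_\beta(V)<d_0$ and $\Theta(x_\beta(t))=Y^V_\beta(t)$ for all $\beta\in\Phi$.
In particular, $G_{(n),V}=\Theta(G_{sc})$.
\item If $\theta$ is faithful on $\fg$, then $G_{(n),\fg}=\Ad(G)$ and
$\phi$ is a central isogeny of algebraic groups.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We regard $V$ as a module over the $n$-th Frobenius kernel of $G_{sc}$.
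Since $d_0\le N$, Theorem~\ref{main} extends it to an object of $\cC_{d_0}$.
The coroot of a short root is a sum of two coroots of long roots.
So for every root $\beta$
$$
m_\beta(V)\le2(d_0-1)<q .
$$
Now \eqref{eq_detect} forces $m_\beta(V)<d_0$, and it shows that
$\ve_\beta^{(m)}$ acts as zero for all $m\geq d_0$.
Hence $\Theta(x_\beta(t))=Y^V_\beta(t)$.

(2) We claim that for all $g\in G_{sc}$ and $y\in\fg$
\begin{equation}\label{eq_equiv}
\Theta(g)\theta(y)\Theta(g)^{-1}=\theta(\Ad(g)y).
\end{equation}
If $y$ is a root vector, it comes from $\Lie(G_{sc})$ and the claim is clear.
If $y\in\ft$, then $[\theta(y),Y^V_\beta(t)]=t\,d\beta(y)\,\theta(\ve_\beta)Y^V_\beta(t)$,
which is the claim for $g=x_\beta(t)$. These elements generate $G_{sc}$.

For $g=x_\beta(t)$ the left side of \eqref{eq_equiv} has degree at most
$2(d_0-1)<q$ in $t$. As $\theta$ is injective on $\fg$, we get
$\Ad(x_\beta(t))=Y^\fg_\beta(t)$ on $\fg$. Hence $G_{(n),\fg}=\Ad(G)$, and
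$\phi$ is the conjugation action of $G_{(n),V}$ on $\theta(\fg)\cong\fg$.
So $\phi$ is a morphism and $\phi\circ\Theta=\Ad$.
The scheme-theoretic kernel of the adjoint representation of a reductive group
is its centre \cite[Proposition 3.3.8]{Con}, and the preimage of the centre of $G$
in $G_{sc}$ is the centre of $G_{sc}$.
Since $\Theta:G_{sc}\rightarrow G_{(n),V}$ is faithfully flat, $\ker\phi$ is the image
of this centre. Thus it is finite and central.
\end{proof}

Let $G$ be simply-connected again.
Rumynin and Westaway ask about the structure of the over-restricted enveloping algebra
$U_{\rm over}(\fg)=U_0(\fg)/\langle\ve_\beta^{\lfloor(p+1)/2\rfloor}\mid\beta\in\Phi\rangle$
\cite[Section 5]{RW}. We can identify it, together with its higher analogues.
Let $h$ be the largest Coxeter number of a component of $\Phi$, and let
$$
\sigma=\{\lambda\in X^+\mid\langle\lambda,\beta^\vee\rangle\le(q-1)/2
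\ \text{ for all }\beta\in\Phi\}.
$$
This set is finite and saturated. All coroots take part in its definition,
not only the simple ones.

\begin{cor}\label{over}
The quotient of $\Di(\Gn)$ by the $\ve_\beta^{(m)}$ with $\beta\in\Phi$ and $d_0\le m<q$
is isomorphic to $S(\sigma)$.
In particular, taking $n=1$, the algebra $U_{\rm over}(\fg)$ is quasi-hereditary
of dimension $\sum_{\lambda\in\sigma}(\dim V(\lambda))^2$.
It is semisimple if $p\geq2h-3$.
\end{cor}
\begin{proof}
By Theorem~\ref{HFC}(1) and \eqref{eq_detect}, the isomorphism of Theorem~\ref{main}(2)
matches the $n$-over-restricted modules with the $S(\sigma)$-modules.
We conclude as in Theorem~\ref{main}(3).
If $n=1$ and $p\geq2h-3$, then
$\langle\lambda+\rho,\beta^\vee\rangle\le(p-1)/2+h-1\le p$ for $\lambda\in\sigma$,
where $\rho$ is the sum of the fundamental weights.
So all these $V(\lambda)$ are simple \cite[II.5.6]{Jan}, and semisimplicity follows
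from the dimension formula.
\end{proof}

\section{Applications to Humphreys-Verma Conjecture}\label{s4}

Let $G$ be simple and simply-connected.
The Humphreys-Verma Conjecture predicts that the projective indecomposable
$U_0(\fg)$-modules extend to $G$. It is known for $p\geq2h-4$ (see \cite{BNPS})
and in rank two \cite{DG}.
Assuming their conjecture and $Z(\fg)=0$, Rumynin and Westaway reduce it to an extension
to $\Gn$, where $p^n\geq4a(p-1)+1$ for odd $p$ and $a$ is the largest coefficient
of a simple root in $2\rho$ \cite[Proposition 13]{RW}.
Theorem~\ref{main} gives an unconditional reduction, in terms of the dual Coxeter number
$h^\vee=\langle\rho,\hr^\vee\rangle+1$.

\begin{prop}\label{HV}
Let $P$ be a $U_0(\fg)$-module with simple head, for instance a projective
indecomposable one. Then $P$ extends to $G$ under either of the following conditions:
\begin{enumerate}
\item $P$ extends to $T\Gn$ for some $n$ with $p^{n-1}>2(h^\vee-1)$.
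\item $P$ extends to $\Gn$ for some $n$ with $p^{n-1}>4(h^\vee-1)$.
\end{enumerate}
\end{prop}
\begin{proof}
We use weights of $T$ in case (1) and of $T_{(n)}$ in case (2).
A weight vector outside the radical generates $P$ over $U_0(\fg)$.
If its weight is $\mu_0$, then by the PBW theorem every weight of $P$ has the form
$\mu=\mu_0+\sum_{\beta\in\Phi}k_\beta\beta$ with $0\le k_\beta<p$.
Let $\alpha$ be a long root. The values $\langle\mu,\alpha^\vee\rangle$,
taken modulo $q$ in case (2), come from an interval of length
$$
c=(p-1)\sum_{\beta\in\Phi}|\langle\beta,\alpha^\vee\rangle|=4(p-1)(h^\vee-1).
$$

(1) The operator $\ve_\alpha^{(N)}$ raises these values by $2N>c$, so it is zero.

(2) Here $N>c$. Let $p$ be odd. If $(\ve_\alpha^{(q/p)})^{p-1}$ were non-zero on a weight
vector, the values would include a whole coset of $(q/p)\bZ$ in $\bZ/q\bZ$.
This needs an interval of length at least $N$. So $P$ is $n$-subcritical.
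If $p=2$, then $\ve_\alpha^{(q/4)}$ changes the values by $q/2=N>c$ modulo $q$,
so it is zero. Then $P$ is $(n-1)$-subcritical.

In all cases Theorem~\ref{main} applies.
\end{proof}

Table~\ref{table} compares the two constants: $a$ is quadratic in the rank,
whereas $h^\vee-1$ is linear. In type $E_8$, for example, an extension to $G_{(3)}$ suffices
for $p\geq11$, against $p\geq37$ in \cite[Table 2]{RW}.

\begin{table}[ht]
\caption{The constants $a$ and $h^\vee-1$}\label{table}
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|}
\hline
 & $A_l$ & $B_l$ & $C_l$ & $D_l$ & $E_6$ & $E_7$ & $E_8$ & $F_4$ & $G_2$\\
\hline
$a$ & $\lfloor(l+1)^2/4\rfloor$ & $l^2$ & $(l-1)(l+2)$ & $(l+1)(l-2)$ & 42 & 96 & 270 & 42 & 10\\
$h^\vee-1$ & $l$ & $2l-2$ & $l$ & $2l-3$ & 11 & 17 & 29 & 8 & 3\\
\hline
\end{tabular}
\end{table}

\section{Examples}\label{s5}

Let $p$ be odd, and let $\fg\subseteq\gl(V)$ be an arbitrary restricted subalgebra.
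Put $N_p(\fg)=\{x\in\fg\mid x^p=0\}$. Let $G_V$ be the closed subgroup of $\GL(V)$
generated by the exponentials $e^x=\sum_{k<p}x^k/k!$ with $x\in N_p(\fg)$.
If $V$ is over-restricted, then $G_V$ normalises $\fg$ \cite[Proposition 2]{RW}.
In addition, \cite[Theorem 4(2)]{RW} states that $\Lie(G_V)$ is the subalgebra generated
by $N_p(\fg)$. We show that the first result is sharp and that the second one fails.

\begin{prop}\label{examples}
For every odd prime $p$ there exist restricted subalgebras $\fg\subseteq\gl(V)$
of the following two kinds:
\begin{enumerate}
\item $x^{(p+3)/2}=0$ for all $x\in\fg$, but $G_V$ does not normalise $\fg$.
\item $V$ is over-restricted and $N_p(\fg)$ spans $\fg$, but $\dim G_V>\dim\fg$.
\end{enumerate}
\end{prop}
\begin{proof}
Both examples are made of the same block. Let $2\le m\le p$ and $J=\bK[z]/(z^m)$.
Write $a$ and $b$ for the left and right composition with $z$ on $\End_\bK(J)$.
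This space is free of rank one over $R=\bK[a,b]/(a^m,b^m)$, and we identify it with $R$.
Put $R'=(a-b)R$. For $\xi\in\bK$ and $w\in R$ consider the operator
$$
u(\xi,w)=\begin{pmatrix}\xi z&w\\0&\xi z\end{pmatrix}\in\End_\bK(J\oplus J).
$$
The corner entry of its $k$-th power is $\xi^{k-1}\sum_{i+j=k-1}a^ib^jw$. Hence
\begin{gather}
[u(\xi,w),u(\xi',w')]=u\big(0,(a-b)(\xi w'-\xi'w)\big),\qquad
u(\xi,w)^p=u\big(0,\xi^{p-1}(a-b)^{p-1}w\big),\label{eq_block}\\
u(\xi,w)^m=0\quad\text{ if }\xi=0\text{ or }w\in R'.\label{eq_nil}
\end{gather}

(1) Take $m=(p+3)/2$ and $V=J\oplus J$. Let $\fg$ consist of the $u(\xi,w)$ with $w$
in the span of $(a-b)^i$, $1\le i\le p-1$. Since $(a-b)^p=0$, this is a Lie algebra, and all its elements
satisfy $x^m=0$ by \eqref{eq_nil}. Conjugation by $e^{u(1,0)}$ takes $u(0,a-b)$ to
$u(0,e^ae^{-b}(a-b))$. The coefficient of $a^{m-1}b^{m-1}$ in $e^ae^{-b}(a-b)$ is
$\pm2/((m-1)!\,(m-2)!)\neq0$. This monomial has degree $p+1$, so the conjugate is not in $\fg$.

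(2) Take $m=(p+1)/2$ and $r=2p-1$. Let $A=\bK[y_1,\ldots,y_r]/(y_1^2,\ldots,y_r^2)$,
and let $s_k\in A$ be the $k$-th elementary symmetric polynomial, so that
$s_is_j=\binom{i+j}{i}s_{i+j}$. We have
$$
s_{p-1}s_2=\binom{p+1}{2}s_{p+1}=0,\qquad
s_{p-1}s_p=\binom{2p-1}{p}s_r=s_r\neq0 .
$$
Therefore $s_p\neq0$ in the graded algebra $V_0=A/(s_2)$.

Let $V$ be the direct sum of $V_0$ and of one copy of $J\oplus J$ for each
ordered triple $\tau=(i,j,k)$ of distinct indices in $\{1,\ldots,r\}$.
Given $c\in\bK^r$ and a family $w=(w_\tau)$ in $R'$, let $U(c,w)$ act on $V_0$ as
multiplication by $\sum_ic_iy_i$, and on the summand $\tau$ as $u(c_i,\,c_j-c_k+w_\tau)$.
By \eqref{eq_block}, all commutators and $p$-th powers of these operators have the form $U(0,w)$.
So the $U(c,w)$ form a restricted subalgebra $\fg\subseteq\gl(V)$.

The element $(a-b)^{p-1}=a^{m-1}b^{m-1}$ is non-zero and annihilates $R'$.
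Hence $U(c,w)^p=0$ if and only if $c_i(c_j-c_k)=0$ for all $\tau$. This means that $c$ is
a multiple of a standard basis vector or of $(1,\ldots,1)$.
In particular, $N_p(\fg)$ spans $\fg$. For such $c$ we have $U(c,w)^m=0$, by \eqref{eq_nil}
and because $y_i^2=s_1^2=0$ in $V_0$. Thus $V$ is over-restricted.

The operators $1+U(0,w)$ form a subgroup of $G_V$ of dimension $\dim\fg-r$
that acts trivially on $V_0$.
The image of $G_V$ in $\GL(V_0)$ contains the image of the homomorphism
$$
\psi:\bK^{r+1}\rightarrow V_0^\times,\qquad
\psi(t_1,\ldots,t_r,t)=(1+ts_1)\prod_i(1+t_iy_i).
$$
Suppose that $\psi(t_1,\ldots,t_r,t)=1$. In degree $1$ we read that all $t_i=-t$.
Since $s_1s_{p-1}=0$, in degree $p$ we then read that $t^ps_p=0$.
So $\psi$ is injective on points, and its image has dimension $r+1$.
Altogether, $\dim G_V\geq\dim\fg+1$.
\end{proof}

The proof of \cite[Theorem 4(2)]{RW} relies on \cite[Theorem 17]{RW}, according to which
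a polynomial map of degree less than $p$ in each variable is generically smooth
over the closure of its image. This is where it breaks down. The map
$$
(x,y)\mapsto(x^2y,\ xy^{(p+1)/2})
$$
restricts to an isogeny of degree $p$ on the torus, so it is dominant,
but its Jacobian determinant is $p\,x^2y^{(p+1)/2}=0$.
Part (1) of \cite[Theorem 4]{RW} is not affected, since the homomorphism there is
the conjugation action of $G_V$ on $\fg$. The application to semisimple groups
is also correct, by Corollary~\ref{lie}.

\section{Conclusion}\label{s6}

For semisimple groups, we now know exactly how small the nilpotency degree of the
root vectors must be to force integration. The threshold is $p^n-p^{n-1}$ in every type
and every characteristic, and up to this threshold the modules of $\Gn$ are the modules
of a generalised Schur algebra.

Two questions are left open.
Root vectors act freely on projective $U_0(\fg)$-modules, so these modules lie beyond
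the threshold for $n=1$. Proposition~\ref{HV} reduces the Humphreys-Verma Conjecture
to the construction of an action of $\Gn$, but it does not construct one.
Secondly, for an arbitrary restricted Lie algebra spanned by $N_p(\fg)$,
the group $G_V$ of a faithful over-restricted module can be too large.
We do not know whether it always has a closed subgroup with Lie algebra $\fg$.

\end{document}
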